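\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Pre}{\mathsf{PreOrd}(\mathbb C)}
\newcommand{\Par}{\mathsf{ParOrd}(\mathbb C)}
\newcommand{\Cat}{\mathsf{Cat}(\mathbb C)}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{A short proof of stable units in the category of internal preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be an exact category. Facchini, Finocchiaro and Gran proved that the
reflector from internal preorders to internal partial orders in $\C$ has stable
units. We give a short proof from the definitions, in which a single argument
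on kernel pairs establishes both the reflection and its stability. The argument
does not need the units to be fully faithful, and so it also applies to the
reflection of internal categories onto internal partial orders.

\medskip\noindent
\emph{Keywords:} internal preorders, partial orders, exact categories, stable units.

\noindent
\emph{2020 Mathematics Subject Classification:} 18A40, 18B35, 18E08, 18E50.
\end{abstract}

\section*{Introduction}

An internal preorder $(X,\rho)$ in an exact category $\C$ \cite{Barr} becomes a
partial order when one passes to the quotient $\pi\colon X\to Y$ by the
equivalence relation $\rho\wedge\rho^o$. This gives an adjunction
\begin{equation}\label{adjunction}
\xymatrix@=30pt{
{\Pre\,}\ar@<1ex>[r]_-{^{\perp}}^-{F} & {\,\Par,}\ar@<1ex>[l]^-{U}}
\end{equation}
with $U$ the inclusion. The main theorem of Facchini, Finocchiaro and Gran
\cite[Section~1]{FFG} states that $F$ has \emph{stable units} \cite{CHK}: it
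preserves the pullback of any component of the unit along any morphism. In
particular, \eqref{adjunction} is admissible for categorical Galois theory
\cite{CJKP}.

Their proof, the only one known to us for an arbitrary exact category, rests on
the fact that $\pi$ is fully faithful, that is, $\rho=\pi^{-1}(\pi(\rho))$. This
identity is obtained by the calculus of relations. A cube of pullbacks then
gives the antisymmetry of $\pi(\rho)$, and the adjunction is deduced from a
pretorsion theory. For a pullback $p$ of $\pi$, the corresponding identity is
proved for the preorder, for its opposite and for their intersection. Finally, a
lemma on quotients of equivalence relations shows that the regular epimorphism
$F(p)$ is a monomorphism.

We keep their construction of $\pi$, but use only two properties that hold by
definition: $\pi$ is a regular epimorphism on objects and on relations, and any
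two elements in a fibre of $\pi$ are below each other. Both are inherited by
$p$. A monotone morphism to a partial order is therefore constant on the fibres
of $p$, and factors through $p$. This one observation proves the adjunction and
its stability together (Theorem~\ref{main}). The only other thing to check is
that $Y$ is a partial order, and one chain of inequalities gives both
transitivity and antisymmetry (Lemma~\ref{quotient}). Full faithfulness,
composites and inverse images of relations, the lemma on quotients and the
pretorsion theory all drop out, and the reflections of the other two vertices of
the pullback are never computed.

The whole proof is in Section~1. In Section~2 we recover the pretorsion theory
of \cite{FFG}, and apply the same argument to internal categories, where the
units need not be faithful. That case is deduced in \cite{FFG} from a further
theorem of Xarez \cite{Xarez}.

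For preordered sets, the pretorsion theory is due to Facchini and Finocchiaro
\cite{FF}, and the stable units property is attributed in \cite{FFG} to Xarez's
thesis. The weaker property of semi-left-exactness, for quotients of equivalence
relations in an exact category, goes back to Bourn \cite{Bourn}. Xarez
\cite{Components} tests stable units on the fibres of the units, in the presence
of a suitable functor to sets. The closest precedent for our argument is in
\cite[Section~2]{FFG}, where, for $\C=\mathsf{Set}$ and with the theorem already
available, kernel pairs are used to show that surjective fully faithful maps are
orthogonal to coverings. Our point is that an argument of this kind proves the
theorem itself, in any exact category.

\section{Stable units for internal preorders.}

Throughout, $\C$ is an exact category. We use the following standard
properties \cite{Barr}:
\begin{itemize}
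\item finite limits exist, and each morphism factors as a regular epimorphism
followed by a monomorphism;
\item regular epimorphisms are closed under pullback and composition, and each
is the coequalizer of its kernel pair;
\item each equivalence relation is the kernel pair of a regular epimorphism.
\end{itemize}

An \emph{element} of $X$ is a morphism $x\colon T\to X$ with arbitrary domain.
Given a relation $\langle r_1,r_2\rangle\colon\rho\rightarrowtail X\times X$ and
$x,x'\colon T\to X$, write $x\le x'$ when $\langle x,x'\rangle$ factors through
$\rho$. Such inequalities are preserved by precomposition. Conversely,
\begin{equation}\label{cancel}
xe\le x'e\ \Longrightarrow\ x\le x'
\qquad\text{when $e$ is a regular epimorphism.}
\end{equation}
Indeed, the factorization of $\langle x,x'\rangle e$ through the subobject
$\rho$ coequalizes the kernel pair of $e$, hence factors through $e$.

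The relation $\rho$ is a \emph{preorder}, a \emph{partial order} or an
\emph{equivalence relation} when $\le$ is one on each set $\C(T,X)$. By the
Yoneda lemma, these are the usual internal notions. The morphisms
$f\colon(X,\rho)\to(Y,\tau)$ of $\Pre$ are the \emph{monotone} ones: $x\le x'$
implies $fx\le fx'$. This is equivalent to the single inequality $fr_1\le fr_2$,
and we write $\overline f\colon\rho\to\tau$ for the resulting factorization.
Pullbacks in $\Pre$ are pullbacks in $\C$ with the componentwise preorder; thus
they are computed in $\C$ both on objects and on relations.

\begin{lemma}\label{quotient}
For any preorder $(X,\rho)$ there are a partial order $(Y,\tau)$ and a monotone
morphism $\pi\colon(X,\rho)\to(Y,\tau)$ such that
\begin{enumerate}
\item $\pi$ and $\overline\pi$ are regular epimorphisms in $\C$;
\item $\pi x=\pi x'$ if and only if $x\le x'\le x$.
\end{enumerate}
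\end{lemma}

\begin{proof}
The condition $x\le x'\le x$ defines an equivalence relation
$\rho\wedge\rho^o$. Let $\pi\colon X\to Y$ be a regular epimorphism with this
kernel pair, and factor $\langle\pi r_1,\pi r_2\rangle$ as a regular epimorphism
$\overline\pi\colon\rho\to\tau$ followed by a monomorphism
$\tau\rightarrowtail Y\times Y$. By construction $\pi$ preserves $\le$ and
satisfies (a) and (b). From $\pi\le\pi$ and \eqref{cancel} we get $1_Y\le 1_Y$,
so $\tau$ is reflexive.

Let $y\le y'\le y''$ in $Y$. These inequalities are witnessed by two elements of
$\tau$. Pulling back $\overline\pi$ twice, we lift both to $\rho$ after
precomposing with a regular epimorphism $e$. This gives $a\le b$ and $b'\le c$
in $X$ with
\[
\pi a=ye,\qquad \pi b=y'e=\pi b',\qquad \pi c=y''e,
\]
and by (b) we have a chain
\[
a\le b\le b'\le c.
\]
Hence $ye\le y''e$, and $y\le y''$ by \eqref{cancel}, so $\tau$ is transitive.
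If $y''=y$, then (b) also gives $c\le a$, so that $a\le b\le a$. Thus
$ye=\pi a=\pi b=y'e$ and $y=y'$, so $\tau$ is antisymmetric.
\end{proof}

\begin{theorem}[Facchini, Finocchiaro and Gran]\label{main}
For every exact category $\C$, the morphisms $\pi$ of Lemma~\ref{quotient} are
the components of the unit of a reflection $F\colon\Pre\to\Par$, and $F$ has
stable units. Explicitly, for every preorder $(Z,\sigma)$ and every monotone
$f\colon(Z,\sigma)\to(Y,\tau)$, the functor $F$ preserves the pullback
\begin{equation}\label{square}
\vcenter{\xymatrix{
(P,\lambda)\ar[r]^{p}\ar[d] & (Z,\sigma)\ar[d]^{f}\\
(X,\rho)\ar[r]_{\pi} & (Y,\tau).}}
\end{equation}
\end{theorem}

\begin{proof}
We show that \emph{every monotone $g\colon P\to D$ to a partial order $D$ is of
the form $hp$ for a unique monotone $h\colon Z\to D$}. Note that $p$ and
$\overline p$ are regular epimorphisms, being pullbacks of $\pi$ and
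$\overline\pi$.

The two projections of the kernel pair of $p$ are elements of $P=X\times_Y Z$ of
the form $\langle x,z\rangle$ and $\langle x',z\rangle$. Since
$\pi x=fz=\pi x'$, property (b) gives
\[
\langle x,z\rangle\le\langle x',z\rangle\le\langle x,z\rangle .
\]
By antisymmetry in $D$ we get $g\langle x,z\rangle=g\langle x',z\rangle$.

Therefore $g=hp$ for a unique $h$ in $\C$. Writing $l_i$ and $s_i$ for the
projections of $\lambda$ and $\sigma$, we have
\begin{equation}\label{monotone}
hs_1\overline p=gl_1\le gl_2=hs_2\overline p .
\end{equation}
So $hs_1\le hs_2$ by \eqref{cancel}, and $h$ is monotone, as claimed.

For $f=1_Y$ the claim says that $\pi$ is a reflection of $(X,\rho)$ into $\Par$,
which gives the adjunction \eqref{adjunction}. For arbitrary $f$ it then says
that $\hom(F(p),D)$ is bijective for all $D$ in $\Par$. Hence $F(p)$ is an
isomorphism, and so in particular is $F(\pi)$. The image of \eqref{square} under
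$F$ has two opposite sides invertible, and is thus a pullback.
\end{proof}

\section{Further uses of the argument.}

The results of this section are also due to \cite{FFG}, and are not needed for
Theorem~\ref{main}.

\subsection*{The pretorsion theory.}

Call a morphism $g$ of $\Pre$ \emph{trivial} if it factors through a discrete
preorder or, equivalently, if $x\le x'$ implies $gx=gx'$. Parts (ii) and (iii)
below say that equivalence relations and partial orders form a \emph{pretorsion
theory} in $\Pre$.

\begin{corollary}
Let $(X,\rho)$ be a preorder with unit $\pi$, and let
$i\colon(X,\rho\wedge\rho^o)\to(X,\rho)$ be the morphism given by $1_X$.
\begin{enumerate}
\item[(i)] Every pullback of $\pi$ is a regular epimorphism in $\Pre$.
\item[(ii)] Every morphism from an equivalence relation to a partial order is
trivial.
\item[(iii)] In $\Pre$, a composite $\pi k$ is trivial if and only if $k$ factors
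through $i$, and a composite $gi$ is trivial if and only if $g$ factors through
$\pi$. Both factorizations are unique.
\end{enumerate}
\end{corollary}

\begin{proof}
The computation \eqref{monotone} does not use antisymmetry. It shows that any
monotone morphism coequalizing the kernel pair of $p$ factors uniquely through
$p$ in $\Pre$, which proves (i). Part (ii) follows from symmetry in the domain
and antisymmetry in the codomain. By Lemma~\ref{quotient}(b), $\pi k$ is trivial
exactly when $k$ is monotone with respect to $\rho\wedge\rho^o$, and $gi$ is
trivial exactly when $g$ coequalizes the kernel pair of $\pi$. With (i), this
gives (iii).
\end{proof}

\subsection*{Internal categories.}

We write $d_0,d_1\colon X_1\to X_0$ for the domain and codomain morphisms of an
internal category $\mathbb X$. An internal functor from $\mathbb X$ to a
preorder $D$ amounts to a morphism $g\colon X_0\to D$ with $gd_0\le gd_1$.
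Pullbacks in the category $\Cat$ of internal categories are computed in $\C$,
on objects and on arrows.

\begin{proposition}
$\Par$ is reflective in $\Cat$, and the reflector has stable units.
\end{proposition}

\begin{proof}
Factor $\langle d_0,d_1\rangle$ as a regular epimorphism $q\colon X_1\to\rho$
followed by a relation $\rho$ on $X_0$. If $x\le x'$, pulling back $q$ gives a
regular epimorphism $e$ and an arrow $xe\to x'e$ of $\mathbb X$. Identity arrows
make $\rho$ reflexive. Lifting $x\le x'\le x''$ to two arrows, composing them
and applying \eqref{cancel} shows that $\rho$ is transitive.
Lemma~\ref{quotient} now gives a functor
$\eta=(\pi,\overline\pi q)\colon\mathbb X\to(Y,\tau)$ whose two components are
regular epimorphisms. The same then holds for any pullback
$(p_0,p_1)\colon\mathbb P\to\mathbb Z$ of $\eta$.

Let $g\colon\mathbb P\to D$ be a functor to a partial order, and let
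$\langle x,z\rangle$ and $\langle x',z\rangle$ be the projections of the kernel
pair of $p_0$. As before $x\le x'$, so there is an arrow
$\alpha\colon xe\to x'e$ with $e$ a regular epimorphism. The images of $\alpha$
and of the identity arrow $1_{ze}$ in $(Y,\tau)$ are parallel, hence equal, so
$\langle\alpha,1_{ze}\rangle$ is an arrow
$\langle x,z\rangle e\to\langle x',z\rangle e$ of $\mathbb P$. By \eqref{cancel}
we get $g\langle x,z\rangle\le g\langle x',z\rangle$, and exchanging $x$ and $x'$
gives equality. Thus $g=hp_0$ for a unique $h$. Since
\[
hd_0p_1=gd_0\le gd_1=hd_1p_1,
\]
\eqref{cancel} shows that $h$ is a functor. The last paragraph of the proof of
Theorem~\ref{main} now applies, with $\eta$ in place of $\pi$.
\end{proof}

\end{document}
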